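\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\dF}{\mathcal{F}}
\newcommand{\dG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
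\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Stability of pullback foliations under arbitrary fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the foliations whose pullbacks are stable under every fibration, with no restriction on the holomorphic forms of the fibers. In codimension one they are exactly the foliations that are not virtually transversely additive. If such a foliation is purely transcendental and its ambient variety has rational singularities, then the fibration itself extends to every deformation of the pullback. We prove versions of both results in any codimension and apply them to rational maps.
\end{abstract}

\maketitle

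\section*{Introduction}

A basic question about a pullback foliation $\F=\pi^\ast\G$ is whether its small deformations are again pullbacks. We study it over $\C$, mainly when $\pi:X\to Y$ is a \textit{fibration}: a surjective morphism between normal projective varieties, with connected fibers and smooth general fiber.

Earlier results for morphisms put a hypothesis on the general fiber $F$. Girbau, Haefliger and Sundararaman \cite{GHS}, and G\'omez-Mont and Lins Neto \cite{GL}, proved stability theorems for the foliation by fibers when $H^1(F,\C)=0$. The closest result to ours is due to Perrella \cite[Thm 0.1]{Per}. He allows any $\G$, and assumes that $H^0(F,\Omega^1_F)=0$, that the family is projective over a smooth base with flat normal sheaf, and that a deformation $\Pi$ of $\pi$ is given. He concludes that the deformed foliation is a pullback under $\Pi$. The first assumption excludes, for instance, all fibrations in curves of positive genus.

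We find exactly the foliations for which this assumption can be dropped. Call $\G$ \textit{universally stable} if the following holds for every fibration $\pi:X\to Y$ and every deformation $\Pi:\X\to\Y$ of $\pi$, over any base $S$: each deformation of $\pi^\ast\G$ on $\X$ equals $\Pi^\ast\dG$ for a deformation $\dG$ of $\G$. No flatness condition is imposed along the singular sets of the foliations (Definition~\ref{def:def}). Recall that a codimension one foliation is \textit{virtually transversely additive} if it is defined by a closed rational $1$-form on some generically finite cover.

\begin{theorem}\label{thm:one}
A codimension one foliation $\G$ on a normal projective variety is universally stable if and only if it is not virtually transversely additive. When it is not universally stable, there is a counterexample with $S=\A^1$, with $\Pi=\pi\times\mathrm{id}$, and with normal sheaf isomorphic to $N_\F\otimes\OO_S$.
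\end{theorem}

By the last sentence, the dichotomy is the same for the flat families of \cite{Per}. In higher codimension the role of closed forms is played by \textit{period symmetries} (Definition~\ref{def:period}). These are algebraic families of abelian integrals, with values in $N_\G$, whose periods are infinitesimal symmetries of $\G$.

\begin{theorem}\label{thm:any}
A foliation $\G$ of any codimension on a normal projective variety is universally stable if and only if it has no period symmetry of the first kind. For a fixed fibration $\pi$, the stability property holds as soon as $\pi$ itself carries no such symmetry.
\end{theorem}

The last condition is automatic if $H^0(F,\Omega^1_F)=0$, which is the case treated in \cite{Per}. One might hope that, as in codimension one, only symmetries defined on finite covers matter. Example~\ref{ex:two} shows that this is false in codimension two.

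The assumption that $\pi$ deforms can also be removed. Horikawa's stability theorem \cite{Hor} does this for manifolds when $R^1\pi_\ast\OO_X=0$; see \cite{Kol15,BDF} for Calabi--Yau varieties. In general a fibration with irregular fibers is lost under deformation, but we show that the foliation prevents this. Recall that $\G$ is \textit{purely transcendental} if no positive-dimensional algebraic subvariety through a general point is tangent to it.

\begin{theorem}\label{thm:persist}
Let $\G$ be a purely transcendental foliation without period symmetries on a projective variety $Y$ with rational singularities. Let $\pi:X\to Y$ be any fibration, and let $\dF$ be a deformation of $\pi^\ast\G$ on a flat proper family $\X/S$. Then, over an analytic neighborhood of the base point, there are analytic deformations $\Pi:\X\to\Y$ of $\pi$ and $\dG$ of $\G$ such that $\dF=\Pi^\ast\dG$.

In codimension one, having no period symmetries is equivalent to not being virtually transversely additive.
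\end{theorem}

For rational maps, Cerveau, Lins Neto and Edixhoven \cite{CLE} proved the stability of generic pullbacks under $\P^m\dashrightarrow\P^2$. Split foliations on weighted projective spaces were treated in \cite{GMQV}. Perrella \cite[Thm 0.2]{Per} considered maps $X\dashrightarrow\P^n$ in general position with respect to a split foliation, where $X$ is a fixed arithmetically Cohen--Macaulay manifold of dimension at least $n+2$. For the foliations in the next statement, $X$ may vary, it need not be arithmetically Cohen--Macaulay, the fibers may be curves, and no general position with respect to $\G$ is required.

\begin{theorem}\label{thm:rational}
Let $X$ be a projective manifold with $\dim X\geqslant n+1$. Let $\pi:X\dashrightarrow\P^n$ be given by $n+1$ sections of an ample line bundle that meet transversely along their common zero locus. Let $\G$ be a codimension one foliation on $\P^n$ such that
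\begin{enumerate}[label=(\alph*)]
\item $\G$ is not virtually transversely additive,
\item $\G$ is regular in the sense of Camacho and Lins Neto (Definition~\ref{def:regular}),
\item $H^0(T_\G(-1))=0$ and $H^1(X,\OO_X)\otimes H^0(T_\G)=0$.
\end{enumerate}
Let $\dF$ be a deformation of $\pi^\ast\G$ given by an integrable twisted relative $1$-form on a smooth proper family $\X/S$. Then, over an analytic neighborhood of the base point, $\dF=\Pi^\ast\dG$ for a meromorphic map $\Pi:\X\dashrightarrow\P^n\times S$ extending $\pi$ and a deformation $\dG$ of $\G$.
\end{theorem}

A very general foliation of degree at least two on $\P^2$ satisfies (a)--(c) for every $X$.

The proofs follow a deformation to the first order at which it stops being a pullback. At that order, the holonomy along loops in the fibers produces a period symmetry. In codimension one, a Wronskian turns this symmetry into a closed form, except in one case that Hodge theory excludes. If $\Pi$ is not given, a second obstruction remains, with values in $R^1\pi_\ast\OO_X\otimes T_\G$. Positivity forces it to be a unitary system of vector fields tangent to $\G$, and the algebraic groups generated by these fields again produce a period symmetry. Theorems~\ref{thm:one} and~\ref{thm:any} are proved in Section~\ref{sec:morphisms}, Theorem~\ref{thm:persist} in Section~\ref{sec:persist}, and Theorem~\ref{thm:rational} in Section~\ref{sec:rational}.

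\section{Preliminaries}

A \textit{foliation} $\F$ on a normal variety $X$ is a saturated involutive subsheaf $T_\F\subseteq T_X$, and $N_\F=T_X/T_\F$. We write $X^\circ$ for the open set where $X$ is smooth and $N_\F$ is locally free. A Zariski open set is \textit{big} if its complement has codimension at least two.

\subsection{Deformations of foliations}
Let $(S,0)$ be a pointed scheme of finite type over $\C$, not necessarily reduced.

\begin{definition}\label{def:def}
Let $\X/S$ be flat and proper with $\X_0=X$. A \textit{deformation} $\dF$ of $\F$ on $\X$ is an involutive subbundle $T_\dF\subseteq T_{\X^\circ/S}$ restricting to $T_\F$, where $\X^\circ\subseteq\X$ is an open set that is smooth over $S$ and meets $X$ in a big open set. When $\F=\pi^\ast\G$ for a fibration $\pi$, we also require $\X^\circ$ to contain the general fiber of $\pi$.

A \textit{deformation} of $\pi$ is an $S$-morphism $\Pi:\X\to\Y$ of flat proper families with $\Pi_0=\pi$. We write $\dF=\Pi^\ast\dG$ if $T_\dF=(d\Pi)^{-1}(\Pi^\ast T_\dG)$ near the general fiber of $\pi$. The same terms are used for complex spaces.
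\end{definition}

This covers the flat deformations of distributions and of Pfaff systems in \cite[\S1.1]{Per}. It also covers families of decomposable integrable twisted forms whose central member has no zeros in codimension one. In all these cases one can take $\X^\circ\supseteq X^\circ$. If $\dF=\Pi^\ast\dG$, then $\dF_s=\Pi_s^\ast\dG_s$ for all $s$ near $0$, since these foliations agree on an open subset of the irreducible variety $\X_s$.

By the Frobenius theorem with parameters, $T_\dF$ is locally the kernel of an analytic submersion to $\C^q\times S$. In particular, local first integrals extend from any closed subscheme of $S$.

Given a deformation of $\pi^\ast\G$, we fix a dense affine open set $U\subseteq Y^\circ$ over which $\pi$ is smooth and such that $X_U=\pi^{-1}(U)\subseteq\X^\circ$. On $X_U$ we have $N_\F=\pi^\ast N_\G$.

\begin{lemma}\label{lem:descent}
Let $\Pi$ be a deformation of $\pi$. If $\ker d\Pi\subseteq T_\dF$ near $X_U$, then $\dF=\Pi^\ast\dG$ for a deformation $\dG$ of $\G$.
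\end{lemma}

\begin{proof}
Near $U$ the map $\Pi$ is smooth and proper with connected fibers. Near each fiber of $\pi$ over $U$, the subbundle $T_\dF/\ker d\Pi$ of $\Pi^\ast T_{\Y/S}$ is the graph of a matrix of functions, in a frame of $T_{\Y/S}$ adapted to $T_\G$. These functions come from $\Y$ because $\Pi_\ast\OO=\OO$. This defines $T_\dG$ near $U$. It is involutive because vector fields lift locally under $\Pi$.

It remains to extend $\dG$ across the general point $y$ of a prime divisor $D\subseteq Y\setminus U$. Choose $x\in\X^\circ$ over $y$, general in a divisor of $X$ dominating $D$. There is a germ $\Sigma\subseteq\X$ at $x$, smooth over $S$ of relative dimension $\dim Y$, such that $\Sigma\to\Y$ is finite. This map is flat, say of degree $d$. Let $g=(g_1,\dots,g_q)$ be a submersion defining $\G$ at $y$, and extend $\pi^\ast g$ to a tuple $\tilde g$ of first integrals of $\dF$ at $x$. Then $\frac1d\operatorname{Tr}_{\Sigma/\Y}\tilde g$ restricts to $g$ on $Y$, so it is a relative submersion. Near a point of $U$ over which $\Sigma$ is \'etale, it is an average of first integrals of $\dG$. By the identity theorem on the infinitesimal neighborhoods of $Y$ and Krull's theorem, it defines an extension of $\dG$ to $y$. In the algebraic case this extension is algebraic, since a rational function that is holomorphic at a point is regular there.
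\end{proof}

\subsection{Local systems of weight one}
Let $f:Z\to U$ be a smooth projective morphism with connected fibers onto a smooth variety. Put $\V_f=R^1f_\ast\C$, and let $\HH_f$ be the first relative algebraic de Rham cohomology bundle, so that
\[
0\to f_\ast\Omega^1_{Z/U}\to\HH_f\to R^1f_\ast\OO_Z\to0
\]
is exact. A polarization identifies $\V_f$ with its dual. We use the following facts.

\begin{theorem}\label{thm:deligne}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\V_f$ is semisimple, and the identity component of its algebraic monodromy group is semisimple \cite[4.2.6, 4.2.9]{Del71}.
\item Each irreducible summand $\W$ of $\V_f$ carries a polarized complex variation of Hodge structure, unique up to shift. The isotypic decomposition $\V_f=\bigoplus\W\otimes\operatorname{Hom}(\W,\V_f)$ respects Hodge structures \cite[1.13]{Del87}.
\item The local monodromies are quasi-unipotent, and the Gauss--Manin connection has regular singularities. Hence flat subbundles and flat sections of tensor constructions on $\HH_f$ are algebraic \cite{Del70}.
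\end{enumerate}
\end{theorem}

The \textit{hull} of a summand $\W\subseteq\V_f$ is the sum of the isotypic components of all $\Aut(\C)$-conjugates of the irreducible summands of $\W$. It is defined over $\Q$, so by (b) it is a polarized integral variation of weight one. Its monodromy representation has the same kernel as that of $\W$.

\section{Period symmetries}

On $Y^\circ$ the bundle $N_\G$ carries Bott's partial connection $\nabla$ along $T_\G$. Its flat local holomorphic sections are the \textit{transverse symmetries} of $\G$. They are the classes of the vector fields whose flows preserve $\G$. If a submersion $g$ defines $\G$ locally, then $dg$ identifies them with $q$-tuples of first integrals.

\begin{definition}\label{def:period}
Let $U\subseteq Y^\circ$ be a dense open set, and let $f:Z\to U$ be smooth and projective with connected fibers. A \textit{period symmetry} of $\G$ carried by $f$ is a non-zero algebraic section $\theta$ of $\HH_f\otimes N_\G$ such that $\int_\delta\theta$ is a transverse symmetry for every locally constant family of $1$-cycles $\delta$ in the fibers. It is \textit{of the first kind} if it lies in $f_\ast\Omega^1_{Z/U}\otimes N_\G$.
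\end{definition}

\begin{remark}\label{rem:basic}
After shrinking $U$, we may replace $Z$ by its Albanese scheme. We may then pass to a family of smooth complete intersection curves through the origin, since restriction on $H^1$ is injective. So $f$ may be taken to be an abelian scheme, or a family of curves with a section.

Weil restriction of abelian schemes shows that the existence of a period symmetry is unchanged by passing to a generically finite cover. Finally, a non-zero rational transverse symmetry $v$ gives the period symmetry $dz\otimes v$ on a constant family of elliptic curves.
\end{remark}

\begin{proposition}\label{prop:codim1}
A codimension one foliation with a period symmetry is virtually transversely additive.
\end{proposition}

\begin{proof}
Pass to a finite \'etale cover of $U$ on which the algebraic monodromy group of $\V_f$ is connected. By Theorem~\ref{thm:deligne}(a), all summands now have trivial determinant. Taking periods maps $\V_f^\vee$ to the sheaf of transverse symmetries, and the kernel is a local system. Choose an irreducible summand $\W$, of rank $r$, on which this map is injective.

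Let $\omega$ be a rational $1$-form defining $\G$, and let $\xi$ be a rational vector field with $\omega(\xi)=1$. Locally $\omega=h\,dz$, and a flat unimodular basis of $\W$ maps to linearly independent symmetries $f_i(z)\partial_z$. The functions $\phi_i=hf_i(z)$ are the components of a rational section $\phi$ of the algebraic flat bundle attached to $\W^\vee$. Taking covariant derivatives along $\xi$, we see that $P=\det(\xi^j\phi_i)_{1\leqslant i\leqslant r,\,0\leqslant j<r}$ is a rational function. Since $\xi(z)=1/h$,
\[
P=h^{c}\,W(z),\qquad c=r-\binom r2=\frac{r(3-r)}2,
\]
where $W\neq0$ is the Wronskian of the $f_i$. If $r\neq3$, the algebraic form $P^{-1/c}\omega=W(z)^{-1/c}dz$ is closed, and we are done.

Suppose that $r=3$. The Lie bracket maps $\wedge^2\W\simeq\W^\vee$ to transverse symmetries. This map is non-zero, because commuting vector fields in one variable are proportional over $\C$. It is algebraic, because
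\[
\omega\big([f_i\partial_z,f_j\partial_z]\big)=\phi_i\,\xi(\phi_j)-\phi_j\,\xi(\phi_i).
\]
If $\W\not\simeq\W^\vee$, then $\W\oplus\wedge^2\W$ embeds in the transverse symmetries. The Wronskian argument did not use irreducibility, so it applies with $r=6$.

Suppose finally that $\W\simeq\W^\vee$. By Theorem~\ref{thm:deligne}(b), $\W$ has at most two non-zero Hodge numbers. If there were two, uniqueness and self-duality would make them equal, which is impossible in rank three. So there is only one, and $\W$ is unitary. The same holds for every conjugate of $\W$. The hull of $\W$ is then unitary and integral, so its monodromy is finite, and hence trivial by connectedness. This contradicts the irreducibility of $\W$.
\end{proof}

\begin{example}\label{ex:curves}
Let $\G$ be a very general foliation by curves of degree $d\geqslant2$ on $\P^n$, $n\geqslant2$. It has finitely many singular points and no proper invariant subvariety of positive dimension. Indeed, by \cite{LR} some such foliations have isolated singularities and only dense leaves, and having an invariant cycle of given dimension and degree is a closed condition. We claim that $\G$ has no period symmetry, so that Theorems~\ref{thm:any} and~\ref{thm:persist} apply to it.

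Transverse symmetries extend, without monodromy, across the general point of a non-invariant hypersurface. Since $\P^n$ is simply connected, a period symmetry would give a non-zero global transverse symmetry $v$ on the regular locus. Its zero set is invariant. For $n=2$ this set is a curve of degree $d+2$. For $n\geqslant3$, the group $H^1(\P^n\setminus\operatorname{Sing}\G,T_\G)$ vanishes, so $v$ lifts to a vector field. The degeneracy locus of $\OO\oplus T_\G\to T_{\P^n}$ contains $\operatorname{Sing}\G\neq\emptyset$, and so has dimension at least one. Both cases give a contradiction.
\end{example}

\section{Stability under morphisms}\label{sec:morphisms}

We first attach a period symmetry to a deformation that is not a pullback. We then construct fibrations on which a given symmetry produces such a deformation.

\subsection{The obstruction classes}
Let $\dF$ be a deformation of $\pi^\ast\G$, and let $A$ be an Artinian quotient of $\OO_{S,0}$. An \textit{extension of $\pi$ over $A$} is an $A$-morphism $P:\X_A|_{X_U}\to\U$ reducing to $\pi$, where $\U$ is a smooth $A$-scheme with special fiber $U$. It is \textit{tangent} if $\ker dP\subseteq T_{\dF_A}$.

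Let $A'\to A$ be a surjection of such quotients whose kernel $(\eps)$ has length one, and let $P$ be a tangent extension over $A$. Lift $\U$ to a smooth $A'$-scheme $\U'$. On the members of an affine cover of $X_U$, lift $P$ to $A'$-morphisms $P_\alpha$ with target $\U'$. Then
\[
P_\beta^\ast-P_\alpha^\ast=\eps\,o_{\alpha\beta}
\]
for a cocycle $o_{\alpha\beta}$ with values in $\pi^\ast T_U$. Let $o\in H^0(U,R^1\pi_\ast\OO_X\otimes T_U)$ be its class. The next lemma compares $o$ with the classical cocycle of a transversely holomorphic deformation (see \cite{GHS}).

\begin{lemma}\label{lem:obstruction}
There is an algebraic section $\theta$ of $\HH_\pi\otimes N_\G$ on $U$ such that
\begin{enumerate}[label=(\alph*)]
\item $\theta$ is zero or a period symmetry,
\item $\theta$ and $o$ have the same image in $R^1\pi_\ast\OO_X\otimes N_\G$,
\item if $P$ lifts to an extension $P'$ over $A'$, then $\theta$ lies in $\pi_\ast\Omega^1_{X/Y}\otimes N_\G$, and $\theta=0$ if and only if $P'$ is tangent.
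\end{enumerate}
\end{lemma}

\begin{proof}
The map $\ker dP_\alpha\to T_{\X_{A'}/A'}/T_{\dF_{A'}}$ vanishes modulo $\eps$. So it equals $\eps\eta_\alpha$ for an algebraic section $\eta_\alpha$ of $\Omega^1_{X/Y}\otimes\pi^\ast N_\G$. Let $\bar o_{\alpha\beta}$ be the image of $o_{\alpha\beta}$ in $\pi^\ast N_\G$. We show that $(\bar o_{\alpha\beta},-\eta_\alpha)$ is a \v Cech cocycle for the complex $\Omega^\bullet_{X/Y}\otimes\pi^\ast N_\G$, and we let $\theta$ be its class.

By the first paragraph of the proof of Lemma~\ref{lem:descent}, $\dF_A=P^\ast\dG_A$ over $U$. On a small ball in $U$, choose a submersion $g$ defining $\dG_A$ and lift it to $g'$ on $\U'$. Use $dg$ to trivialize $N_\G$. After refining the cover analytically, $P^\ast g$ lifts to tuples of first integrals of $\dF_{A'}$,
\[
g^\alpha=P_\alpha^\ast g'+\eps\phi_\alpha .
\]
Restricting $dg^\alpha$ to $\ker dP_\alpha$ gives $\eta_\alpha=d_{X/Y}\phi_\alpha$. Moreover $g^\beta-g^\alpha=\eps c_{\alpha\beta}$, where
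\[
c_{\alpha\beta}=\bar o_{\alpha\beta}+\phi_\beta-\phi_\alpha
\]
is a tuple of first integrals of $\F$. Thus $(\bar o_{\alpha\beta},-\eta_\alpha)$ differs from the cocycle $(c_{\alpha\beta},0)$ by the coboundary of $(\phi_\alpha)$, and is itself a cocycle.

The period of $\theta$ along a loop in a fiber is, up to sign, a finite sum of germs of the $c_{\alpha\beta}$. Each of these germs comes from a tuple of first integrals of $\G$. This proves (a), and (b) holds by construction. For (c), note that changing the $P_\alpha$ changes the cocycle by a coboundary. Taking $P_\alpha=P'$ gives $o_{\alpha\beta}=0$, and the $\eta_\alpha$ glue to $-\theta$.
\end{proof}

\subsection{Removing vertical poles}
The deformations built from a period symmetry have poles over $Y\setminus U$. We remove them by choosing a model that magnifies a neighborhood of a section.

\begin{lemma}\label{lem:poles}
Let $U$ be a smooth dense open subset of a normal projective variety $Y$, and let $C\to U$ be a smooth projective family of connected curves with a section $e$. Let $\Phi$ be a rational endomorphism of $T_C$ which, at the generic point of $e$, is a section of $\mathcal{E}nd\big(T_C(-\log e)\big)(-e)$. After shrinking $U$, the family extends to a fibration $X\to Y$ such that $\Phi$ is regular along every prime divisor contained in $X\setminus C$.
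\end{lemma}

\begin{proof}
Let $y_1,\dots,y_n$ be a transcendence basis of $K=\C(Y)$. Choose a non-constant function $\varphi$ on the generic fiber whose only pole is $e$, say of order $k$. The forms $d\varphi/\varphi,dy_1,\dots,dy_n$ are a basis of $\Omega^1_C(\log e)$ at the generic point of $e$. So each matrix entry $g$ of $\Phi$ in this basis vanishes along $e$, and $g^k\varphi$ is regular there. Since $e$ is the only pole of $\varphi$, the function $g^k\varphi$ is integral over $K[1/\varphi]_{(1/\varphi)}$. It satisfies a monic equation whose coefficients have the form $a(1/\varphi)/b(1/\varphi)$, with $a,b\in K[T]$ and $b(0)=1$.

Choose an effective Cartier divisor $D$ on $Y$ that bounds the poles of all $dy_i$, of all $\partial/\partial y_i$, and of the coefficients of these finitely many polynomials $a,b$. Enlarging $D$ and shrinking $U$, we may assume that $U=Y\setminus D$ and that $\varphi$ defines a finite morphism $C\to U\times\P^1$. Put $M=4k+1$. Consider the $\P^1$-bundle over $Y$ with local fiber coordinate $x=h^M\varphi$, where $h$ is a local equation of $D$. Let $X$ be its normalization in the function field of $C$. Then $X\to Y$ is a fibration extending $C\to U$.

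Let $E\subseteq X\setminus C$ be a prime divisor, with valuation $\nu$. It dominates the restriction of the $\P^1$-bundle to a component $D_1$ of $D$. Hence $\nu(x)=0$ and $\nu(1/\varphi)=M\nu(h)>0$. It follows that $\nu(b(1/\varphi))=0$ and $\nu(a(1/\varphi))\geqslant-\nu(h)$. The monic equation gives $\nu(g^k\varphi)\geqslant-\nu(h)$, that is,
\[
\nu(g)\geqslant4\nu(h).
\]
Let $z_1,\dots,z_n$ be \'etale coordinates at the generic point of $D_1=\{z_1=0\}$. Then $dx/x,dz_1/z_1,dz_2,\dots,dz_n$ is a basis of $\Omega^1_X(\log E)$ at the generic point of $E$, and we may replace $dx/x$ by $d\varphi/\varphi$. The entries of the two transition matrices between this basis and the first one have valuations at least $-\nu(h)$ and $-2\nu(h)$. So the matrix of $\Phi$ in the logarithmic basis vanishes along $E$. Since $T_X\subseteq T_X(-\log E)(E)$, the endomorphism $\Phi$ preserves $T_X$ there.
\end{proof}

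\subsection{Proof of Theorem \ref{thm:any}}\label{ssec:any}
Suppose that $\pi$ carries no period symmetry of the first kind, and let $\Pi$ and $\dF$ be given. By Lemma~\ref{lem:obstruction} and induction on the length, $\Pi_A$ is tangent for every Artinian quotient $A$ of $\OO_{S,0}$. By Krull's theorem, $\ker d\Pi\subseteq T_\dF$ near $X_U$. Lemma~\ref{lem:descent} gives $\dF=\Pi^\ast\dG$.

Conversely, let $\theta$ be a period symmetry of the first kind. By Remark~\ref{rem:basic} we may assume that it is carried by a family of curves $\pi:C\to U$ with a section $e$. Put $\F=\pi^\ast\G$. The integral
\[
\phi(x)=\int_{e(\pi(x))}^{x}\theta
\]
is a multivalued holomorphic section of $N_\F$ whose branches differ by transverse symmetries. So $\eta=\nabla\phi$ is a single-valued holomorphic map $T_\F\to N_\F$. It restricts to $\theta$ on $T_{C/U}$, and it vanishes on the vectors of $T_\F$ tangent to $e$. These two restrictions define an injective morphism of coherent algebraic sheaves
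\[
\pi_\ast\mathcal{H}om(T_\F,N_\F)\to\big(\pi_\ast\Omega^1_{C/U}\otimes N_\G\big)\oplus\mathcal{H}om(T_\G,N_\G).
\]
The image $(\theta,0)$ of $\eta$ is algebraic, so $\eta$ is algebraic.

At the generic point of $e$, the map $T_C(-\log e)\to N_\F$ is a split surjection, and $\eta$ sends its kernel into $N_\F(-e)$. Using a splitting, we see that $\eta$ is induced by an endomorphism $\Phi$ as in Lemma~\ref{lem:poles}. On the fibration $X\to Y$ given by that lemma, $\eta$ is regular in codimension one, and hence on $X^\circ$. The graph of $-\eps\eta$ is a subbundle of $T_{X^\circ}\otimes\C[\eps]/(\eps^2)$. It is involutive, because over $U$ it is locally defined by the submersions $\pi^\ast g+\eps\phi$, where $g$ defines $\G$ and $dg$ trivializes $N_\G$. It does not contain the tangent spaces of the fibers, because $\theta\neq0$. So this deformation is not a pullback under $\pi\times\mathrm{id}$.\qed

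\subsection{Proof of Theorem \ref{thm:one}}\label{ssec:one}
If $\G$ is not virtually transversely additive, it is universally stable by Proposition~\ref{prop:codim1} and Theorem~\ref{thm:any}.

Conversely, let $\omega$ be a rational form defining $\G$, and suppose that $h\omega$ is closed for a non-zero algebraic function $h$. Every conjugate of $h$ satisfies $d\omega=-(dh/h)\wedge\omega$. Averaging these equations, we find $g\in\C(Y)^\ast$ and $m\geqslant1$ such that $g^{1/m}\omega$ is closed. Replacing $(g,m)$ by $(g^3,3m)$, we may assume $m\geqslant3$. Choose a rational vector field $v$ with $\omega(v)=1$.

Over a small dense open set $U$, let $C$ be the family of smooth plane curves with affine equation $x^m-1=gw^m$, and let $e$ be the section $(x,w)=(1,0)$. On the \'etale cover where $g^{1/m}$ is defined, the substitution $\rho=g^{1/m}w$ identifies the family with the constant Fermat curve $x^m-1=\rho^m$. The horizontal lift of $v$ to this product descends to a vector field $\tilde v$ on $C$ tangent to $e$. The form $d\rho/x^{m-1}$ is holomorphic on the Fermat curve, so
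\[
\gamma=g^{-1/m}\frac{d\rho}{x^{m-1}}=\frac{w}{x^{m-1}}\Big(\frac{dw}{w}+\frac{dg}{mg}\Big)
\]
is a regular $1$-form on $C$, and $\gamma(\tilde v)=0$. Apply Lemma~\ref{lem:poles} to $\Phi=\gamma\otimes\tilde v$. Since $T_X$ is reflexive, $\Phi$ is an endomorphism of $T_X$, and $\Phi^2=0$.

Thus $1-t\Phi$ is an automorphism of $T_{X\times S/S}$, where $S=\Spec\C[t]$. Put
\[
T_\dF=(1-t\Phi)(T_\F\otimes\OO_S).
\]
The quotient is isomorphic to $N_\F\otimes\OO_S$. Generically $T_\dF=\ker(\omega+t\gamma)$, and this is involutive because $g^{1/m}(\omega+t\gamma)$ is closed. For $t\neq0$ the fibers are not tangent to $\dF_t$.\qed

\medskip
Note that $\gamma\otimes v$ is a period symmetry. So the converse of Proposition~\ref{prop:codim1} holds, which proves the last sentence of Theorem~\ref{thm:persist}.

\begin{example}\label{ex:two}
We construct a codimension two foliation that has no non-zero rational transverse symmetry on any finite cover, and yet fails to be universally stable over $\A^1$.

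Catanese and Dettweiler \cite{CD} found a family of curves $f:Z\to B$, over a curve of genus at least three, such that $f_\ast\Omega^1_{Z/B}$ contains a unitary summand $\W\subseteq\V_f$ of rank two with infinite monodromy. After a base change we may assume that $B$ is affine, that $f$ is smooth with a section, and that $\W$ has algebraic monodromy group $\mathrm{SL}_2$. Let $(E,\nabla)$ be the algebraic flat bundle attached to $\W^\vee$. Since $\chi(B)<0$, there is an algebraic $E$-valued $1$-form $\beta$ with non-zero class in $H^1(B,\W^\vee)$. Let $Y$ be a smooth projective compactification of the total space $U$ of $E$. With $y$ the tautological section, define $\G$ by $\nabla y=\beta$.

The monodromy of $\G$ on a fiber $\C^2$ is affine and has no fixed point. Its Zariski closure is therefore not reductive, and so equals $\mathrm{SL}_2\ltimes\C^2$. The graph of an algebraic transverse symmetry would cut out an invariant surface in the tangent bundle of a general fiber. The only such surface is the zero section.

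On the other hand, the inclusion of $\W$ is an $E$-valued relative $1$-form on $Z$ with flat periods. Integrating it from the section and applying $\nabla$, as in Section~\ref{ssec:any}, gives a closed algebraic $E$-valued $1$-form $\gamma$ on $Z$ whose pullback to the section is zero. On $C=Z\times_BU$, identify $E$ with $T_{C/Z}$. Then $\gamma$ becomes a square-zero endomorphism $\Phi$ to which Lemma~\ref{lem:poles} applies. The foliations $(1-t\Phi)T_\F=\ker(\nabla y-\beta+t\gamma)$ are not pullbacks from $Y$ for $t\neq0$.
\end{example}

\begin{remark}
For an arbitrary period symmetry of the first kind in codimension at least two, the deformation constructed in Section~\ref{ssec:any} is only of first order. We do not claim that the criterion of Theorem~\ref{thm:any} remains necessary if only reduced bases are allowed.
\end{remark}

\section{Persistence of the fibration}\label{sec:persist}

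We now drop the assumption that $\pi$ deforms. We reduce Theorem~\ref{thm:persist} to a vanishing statement, which we then prove by studying vector fields tangent to $\G$.

\subsection{A criterion}
\begin{lemma}\label{lem:torsion}
If $\pi:X\to Y$ is a fibration and $Y$ has rational singularities, then $R^1\pi_\ast\OO_X$ is torsion-free.
\end{lemma}

\begin{proof}
Choose resolutions $\tilde X\to X$ and $\sigma:\tilde Y\to Y$ such that $\pi$ induces a morphism $f:\tilde X\to\tilde Y$, of relative dimension $d$. Since $X$ is normal and $R^1\sigma_\ast\OO_{\tilde Y}=0$, the Leray spectral sequences give
\[
R^1\pi_\ast\OO_X\subseteq R^1(\sigma f)_\ast\OO_{\tilde X}\subseteq\sigma_\ast R^1f_\ast\OO_{\tilde X}.
\]
By \cite[Thm 2.1, Prop. 7.6]{Kol86}, $R^if_\ast\omega_{\tilde X}$ vanishes for $i>d$ and equals $\omega_{\tilde Y}$ for $i=d$. Grothendieck duality then embeds $R^1f_\ast\OO_{\tilde X}$ in the torsion-free sheaf $\mathcal{H}om(R^{d-1}f_\ast\omega_{\tilde X},\omega_{\tilde Y})$.
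\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\pi:X\to Y$ be a fibration, where $Y$ has rational singularities, and let $\G$ be a foliation on $Y$. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $\pi$ carries no period symmetry of $\G$,
\item every morphism $\Omega^1_Y\to R^1\pi_\ast\OO_X$ that generically kills $N_\G^\vee$ is zero.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:persist} holds for every deformation of $\pi^\ast\G$.
\end{proposition}

\begin{proof}
We show by induction on the length of $A$ that $\Y_A=(Y,\pi_\ast\OO_{\X_A})$ is a flat deformation of $Y$, and that $\X_A\to\Y_A$ is tangent over $U$. For $A'\to A$ as in Section~\ref{sec:morphisms}, consider the exact sequence
\[
0\to\OO_Y\xrightarrow{\ \eps\ }\pi_\ast\OO_{\X_{A'}}\to\OO_{\Y_A}\xrightarrow{\ \delta\ }R^1\pi_\ast\OO_X .
\]
The map $\delta$ is an $A$-linear derivation into a module killed by $\m_A$. It therefore defines a morphism $\Omega^1_Y\to R^1\pi_\ast\OO_X$, whose restriction to $U$ is the class $o$. By (a), the section $\theta$ of Lemma~\ref{lem:obstruction} vanishes, so $o$ kills $N_\G^\vee$. By (b), $\delta=0$. Hence $\Y_{A'}$ extends $\Y_A$, and it is flat by the local criterion of flatness. Lemma~\ref{lem:obstruction}(c) shows that $\X_{A'}\to\Y_{A'}$ is tangent.

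Let $\Y^v\to T$ be a versal analytic deformation of $Y$ \cite{Gra}. The morphisms from fibers of $\X$ to fibers of $\Y^v$ form a complex space $M$ over $S\times T$, open in a relative Douady space \cite{Pou}. The formal deformation just constructed gives a formal section of $M\to S$ through $[\pi]$. By Artin's approximation theorem \cite{Art} there is an analytic section through $[\pi]$, that is, an analytic deformation $\Pi:\X\to\Y$ of $\pi$.

Flatness and $\pi_\ast\OO_X=\OO_Y$ imply, by induction on the length, that $\OO_\Y\otimes A\to\pi_\ast\OO_{\X_A}$ is an isomorphism. So the truncations of $\Pi$ are isomorphic to the maps constructed above, and they are tangent. We conclude by Krull's theorem and Lemma~\ref{lem:descent}.
\end{proof}

\subsection{Vector fields tangent to the foliation}
In this subsection $\G$ is a purely transcendental foliation without period symmetries. Both properties are preserved by generically finite covers. The use of jets in the next proof is in the spirit of Manin's homomorphism \cite{Man}.

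\begin{lemma}\label{lem:group}
Suppose that $\G$ lives on a normal variety $\Gamma$, and let $p:\Gamma\to B$ be a surjective projective morphism with connected fibers. A regular vector field $u$ on $\Gamma$ that is tangent both to $\G$ and to the fibers of $p$ is zero.
\end{lemma}

\begin{proof}
Let $G$ be the smallest algebraic group of automorphisms of the generic fiber whose Lie algebra contains $u$. It is connected and commutative. Shrink $B$ and make a finite base change. We may then assume that $B$ is smooth, and that $G$ is a smooth group scheme over $B$, acting on $\Gamma$, which is an extension of an abelian scheme $Q$ by $\mathbb G_m^a\times\mathbb G_a^{a'}$.

We claim that \textit{every local holomorphic section $\lambda$ of $\Lie G$ with $\exp\lambda=1$ preserves $\G$}. Take $b\in B$ very general, so that $\exp(\C u_b)$ is Zariski dense in $G_b$. Let $J$ be the group of $1$-jets at $b$ of sections of $G$. It is a commutative algebraic group, and an extension of $G_b$ by a vector group. It acts algebraically on the restriction of $T_\Gamma$ to the smooth locus of $\Gamma_b$. Let $J'\subseteq J$ be the stabilizer of the closure of $T_\G|_{\Gamma_b}$.

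The flow of $u$ preserves $\G$, so $J'$ contains the jets of $\exp(tu)$. Hence $J'\to G_b$ is onto, and $J/J'$ is a vector group. The one-parameter subgroup $t\mapsto j^1_b\exp(t\lambda)$ is periodic, so its image in $J/J'$ is trivial. Thus the flow of $\lambda$ preserves $T_\G$ along very general fibers, and so everywhere. This proves the claim.

By the claim, the generator of a factor $\mathbb G_m$ gives a rational transverse symmetry. This symmetry is zero by Remark~\ref{rem:basic}, so the orbits of the factor are algebraic curves tangent to $\G$. As $\G$ is purely transcendental, $a=0$.

Now $G$ is a vector extension of $Q$, so it receives a homomorphism over $Q$ from the universal vector extension $Q^\natural$. The bundle $\Lie Q^\natural$ is the dual of the de Rham bundle $\HH_{Q/B}$, and the kernel of its exponential map is the local system $H_1(Q_b,\Z)$ \cite[\S10.1]{Del74}. By the claim, the algebraic morphism
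\[
p^\ast\HH_{Q/B}^\vee\to p^\ast\Lie G\to N_\G
\]
is zero or a period symmetry. So it is zero, and the orbits of $Q^\natural$ are tangent to $\G$. They are algebraic, so they are points, and $Q=0$. Hence $G$ is a vector group. The orbits of $u$ are then algebraic and tangent to $\G$, so $u=0$.
\end{proof}

On compact K\"ahler manifolds, foliations with hermitian flat tangent bundle have been studied by showing that they are tangent to the fibers of a Shafarevich map \cite{PT,DPPT}. We follow this idea on a normal variety, using a period map.

\begin{proposition}\label{prop:unitary}
Suppose that $\G$ lives on a normal projective variety $Y$, and let $Y^0\subseteq Y^\circ$ be a big open set. Let $\W$ be a unitary local system on $Y^0$ which, on a dense Zariski open set, is a summand of some $\V_f$. Then every holomorphic section $o$ of $\W\otimes T_\G$ on $Y^0$ is zero.
\end{proposition}

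\begin{proof}
Locally $o=\sum e_j\otimes u_j$, where $(e_j)$ is a flat orthonormal frame. The tuple of vector fields $(u_j)$ is well defined up to a constant unitary matrix.

\textit{Step 1: the period map.} The hull $\V$ of $\W$ extends to $Y^0$, since $\W$ does. Replacing $Y$ by its normalization in a finite \'etale cover of $Y^0$, we may assume that the monodromy of $\V$ is trivial modulo $3$. Let $\tilde Y\to Y$ be a resolution that is an isomorphism over $Y^0$. The local monodromies around prime divisors of $\tilde Y$ are quasi-unipotent and trivial modulo $3$, hence unipotent. So they are trivial on the unitary system $\W$, and therefore on $\V$.

Thus $\V$ extends to $\tilde Y$. Since Siegel space is a bounded convex domain, the period map extends too, to a morphism $\wp:\tilde Y\to\mathcal A$. Here $\mathcal A$ is the quotient of Siegel space by a torsion-free arithmetic group. Let $\tilde Y\to B\to\mathcal A$ be the Stein factorization. Then $\V$ comes from $B$, and so does $\W$, because $\pi_1(\tilde Y)\to\pi_1(B)$ is onto.

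\textit{Step 2: the $u_j$ are vertical.} The Bergman metric of $\mathcal A$ has non-positive holomorphic bisectional curvature and negative holomorphic sectional curvature. Let $R$ be its curvature tensor. The function $\phi=\sum\|d\wp(u_j)\|^2$ is well defined on $Y^0$, and for a tangent vector $\xi$ we have
\[
\partial\bar\partial\phi(\xi,\bar\xi)\geqslant-\sum_jR\big(d\wp(\xi),\overline{d\wp(\xi)},d\wp(u_j),\overline{d\wp(u_j)}\big)\geqslant0 .
\]
Any two points of $Y^0$ lie on a complete connected curve in $Y^0$, so $\phi$ is constant. Taking $\xi=u_j$ gives $d\wp(u_j)=0$.

\textit{Step 3: extension to the graph.} Let $\Gamma$ be the normalization of the image of $\tilde Y$ in $Y\times B$, and let $p:\Gamma\to B$ be the projection. We show that $u=u_j$ is holomorphic at a general point of any prime divisor $D\subseteq\Gamma\setminus Y^0$. The argument is a variant of Seidenberg's theorem on derivations \cite{Sei}. Note that $u$ is single-valued around $D$, because $\W$ comes from $B$.

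Let $\mathcal R$ be the ring of holomorphic germs $h$ at that point such that $u^kh$ is holomorphic for all $k$. It contains the local functions from $B$, by Step 2. It also contains the local functions $h$ from $Y$. Indeed,
\[
\sum_{j_1,\dots,j_k}|u_{j_1}\cdots u_{j_k}h|^2
\]
is single-valued and plurisubharmonic on the part of $Y^0$ where $h$ is defined. It is locally bounded on $Y$, because plurisubharmonic functions extend across analytic sets of codimension two in a normal space \cite{GR}.

So the fraction field of $\mathcal R$ contains $\C(\Gamma)$. Since $\Gamma\to Y\times B$ is finite, there are local coordinates $z_1,\dots,z_n$ with $D=\{z_n=0\}$ and $z_1,\dots,z_{n-1}\in\mathcal R$. Applying $u$ to a non-zero element of $\mathcal R$ that vanishes on $D$ shows that $u(z_n)$ is meromorphic. Suppose that it has a pole of order $a\geqslant1$. Then $\ord_D(uh)=\ord_Dh-a-1$ whenever $\ord_Dh>0$. Iterating, we see that the order of every non-zero element of $\mathcal R$ is a multiple of $a+1$. This is impossible, because $\C(\Gamma)$ contains an element of order one.

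Hence $o$ extends to a section of the reflexive sheaf $\W\otimes T_\Gamma$, and it is algebraic by GAGA. Over a dense open subset of $B$ on which the vector bundle $\W\otimes\OO_B$ is algebraically trivial, its components are vector fields as in Lemma~\ref{lem:group}. So $o=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:persist}}
We must check condition (b) of Proposition~\ref{prop:criterion}. Suppose that $o:\Omega^1_Y\to R^1\pi_\ast\OO_X$ is non-zero and generically kills $N_\G^\vee$. By Lemma~\ref{lem:torsion}, its image $\I$ is locally free of rank $r\geqslant1$ on a big open set $Y^0\subseteq Y^\circ$, and $\I^\vee\subseteq T_\G$ there. Consider the smooth curves $C\subseteq Y^0$ that are complete intersections of sufficiently ample hypersurfaces. They pass through every point of $Y^0$ in every direction.

We have $\deg\I|_C\geqslant0$. Otherwise the maximal destabilizing subsheaf of $T_\G$ would have positive slope. It would be involutive, since its second exterior power is semistable of twice that slope. A foliation with positive minimal slope for a movable class has algebraic leaves \cite[Thm 1.1]{CP}. Applied on a resolution of $Y$, this contradicts pure transcendence.

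We now use the curvature argument behind Fujita's decomposition of Hodge bundles (see \cite{CD}). Fix a resolution $\tilde X\to X$ that is an isomorphism over $X_U$, and a K\"ahler form in an ample class on $\tilde X$. This defines the Hodge metric on $R^1\pi_\ast\OO_X|_U$. A section of $R^1\pi_\ast\OO_X$ near any point of $Y$ is represented by a smooth $(0,1)$-form on an open set of $\tilde X$. Its Hodge norm on a fiber is at most the $L^2$-norm of this form, and the smooth fibers have constant volume. So this norm is locally bounded on $Y$.

For a local frame $s_1,\dots,s_r$ of $\I$ on $Y^0$, put $\psi=\log\|s_1\wedge\dots\wedge s_r\|$. Shrink $U$ so that $U\subseteq Y^0$ and $\I|_U$ is a subbundle. By Griffiths' curvature formula \cite{Gri}, on $U$ the form $i\partial\bar\partial\psi$ is the sum of two semipositive forms. They are given by the squared norms of the second fundamental form of $\I\subseteq H^{0,1}$ and of the component $\I\to H^{1,0}$ of the Gauss--Manin connection. On a curve $C$ as above that meets $U$, the function $\psi$ is locally bounded above, so it extends subharmonically. The total mass of its Laplacian is a positive multiple of $-\deg\I|_C\leqslant0$. So $\psi$ is harmonic on all of $C$, and both semipositive forms vanish. Therefore $\I|_U=\W\otimes\OO_U$ for a unitary summand $\W\subseteq\V_\pi$.

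Consider a small disc in $C$, with coordinate $t$, transverse to a divisor of $Y^0\setminus U$ at a general point. Write $s_i=\sum m_{ij}e_j$, where $(e_j)$ is a flat orthonormal basis of eigenvectors of the local monodromy. Then $m_{ij}$ is $t^{a_j}$ times a single-valued function, with $0\leqslant a_j<1$. It is bounded, so $m_{ij}=O(|t|^{a_j})$. But $|\det(m_{ij})|=e^\psi$ is bounded away from zero. Hence all $a_j$ vanish, and $\W$ extends to $Y^0$.

Being locally bounded, $o$ extends to a holomorphic section of $\W\otimes T_\G$ on $Y^0$. By Proposition~\ref{prop:unitary} it is zero, a contradiction.\qed

\begin{remark}
Pure transcendence cannot be omitted. Let $K\to\P^1$ be an elliptic K3 surface, and take $\pi:K\times\P^2\to\P^1\times\P^2$. Let $\G$ be the pullback of a foliation on $\P^2$ as in Example~\ref{ex:curves}; it is not virtually transversely additive. The foliation $\pi^\ast\G$ follows every deformation of $K$, but $\pi$ does not follow those whose very general member has Picard number one.
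\end{remark}

\section{Stability under rational maps}\label{sec:rational}

As in \cite{Per}, we first deform the base locus and then blow it up. Let $\omega$ be a homogeneous $1$-form on $\C^{n+1}$, without zeros in codimension one, that defines $\G$. Let $k$ be its degree, where $\deg z_i=\deg dz_i=1$, and let $R$ be the radial vector field. Thus $i_R\omega=0$.

\begin{definition}[\cite{CLN}]\label{def:regular}
The foliation $\G$ is \textit{regular in the sense of Camacho and Lins Neto} if every homogeneous $1$-form $\eta$ of degree less than $k$ with $\eta\wedge d\omega+\omega\wedge d\eta=0$ equals $L_v\omega$ for a constant vector field $v$.
\end{definition}

Split foliations whose non-Kupka locus has codimension at least three are regular; see \cite[\S5]{Per}. In particular, this holds for a very general foliation of degree $d\geqslant2$ on $\P^2$. Such a foliation has $T_\G=\OO(1-d)$, and it is not virtually transversely additive by Example~\ref{ex:curves} and Section~\ref{ssec:one}.

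The next lemma is a version over Artin rings of the stability of regular singularities in \cite{CLN}. We add variables $w=(w_j)$ of degree zero.

\begin{lemma}\label{lem:cone}
Assume (a) and (b) of Theorem~\ref{thm:rational}. Let $A$ be a local Artin $\C$-algebra with residue field $\C$, and let $\Omega$ be an integrable relative $1$-form over $A[[z,w]]$ that reduces to $\omega$. After a substitution $z\mapsto z+v(w)$ with $v\equiv0\bmod\m_A$, the homogeneous components of $\Omega$ satisfy $\Omega_\ell=0$ for $\ell<k$, and $i_R\Omega_k=0$.
\end{lemma}

\begin{proof}
By (a), the equation $h\,d\omega=dh\wedge\omega$ has no non-zero polynomial solution. By induction on the length, we may assume that the conclusion holds modulo an ideal $(\eps)$ of length one. For $\ell<k$ write $\Omega_\ell=\eps\eta_\ell$ and $\eta_\ell=\eta'_\ell+\sum h_{\ell j}\,dw_j$, where $\eta'_\ell$ involves only the $dz_i$. The part of degree $k+\ell$ of $\Omega\wedge d\Omega=0$ reads
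\[
\eta_\ell\wedge d\omega+\omega\wedge d\eta_\ell=0 .
\]
Apply regularity to the terms without $dw$. We get $\eta'_\ell=0$ for $\ell<k-1$, and $\eta'_{k-1}=\sum v_i(w)L_{\partial/\partial z_i}\omega$. After the substitution $z\mapsto z-\eps v(w)$, all the $\eta'_\ell$ vanish. The terms with a single $dw_j$ then give $h_{\ell j}\,d\omega=d_zh_{\ell j}\wedge\omega$, so $h_{\ell j}=0$.

Now $\Omega_k$ is the lowest component of $\Omega$, so it is integrable. Contracting $\Omega_k\wedge d\Omega_k=0$ with $R$ shows that $H=i_R\Omega_k$ satisfies $H\,d\Omega_k=dH\wedge\Omega_k$. Since $H=\eps h$, we get $h\,d\omega=d_zh\wedge\omega$, and so $H=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rational}}
Let $L$ be the ample line bundle, $B\neq\emptyset$ the base locus, and $\Omega$ the twisted form defining $\dF$. At each point of $B$ there are coordinates $(z,w)$ in which $\pi=[z_0:\dots:z_n]$ and $\Omega|_X=\omega(z)$, for a suitable trivialization of the twist.

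Consider the zero scheme of the relative $(k-2)$-jet of $\Omega$. A constant field $v$ with $L_v\omega=0$ satisfies $i_v\omega=-i_RL_v\omega=0$, so $v=0$ by (c). Hence the derivatives of order $k-2$ of the coefficients of $\omega$ span all linear forms. By Lemma~\ref{lem:cone} and Nakayama's lemma, over each Artinian quotient of $\OO_{S,0}$ this zero scheme has ideal $(z_0,\dots,z_n)$ in suitable formal coordinates. So it is smooth over $S$ along $B$. After an \'etale base change, its connected components through $B$ form a smooth proper family $\mathcal B\subseteq\X$ with $\mathcal B_0=B$.

Let $\beta:\X'\to\X$ be the blow-up of $\mathcal B$. In a chart $z=x(1,y_1,\dots,y_n)$, the only term of $\beta^\ast\Omega_\ell$ that may fail to be divisible by $x^\ell$ is $(i_R\Omega_\ell)\,dx/x$. By Lemma~\ref{lem:cone} and Krull's theorem, $\beta^\ast\Omega$ is divisible by $x^k$, and the quotient restricts to $\omega(1,y)$ on the central fiber. So $\dF$ induces on $\X'$ a deformation of $\pi'^\ast\G$, where $\pi':X'=\operatorname{Bl}_BX\to\P^n$ resolves $\pi$.

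The manifold $X'\subseteq X\times\P^n$ is the zero scheme of a regular section of $L\boxtimes T_{\P^n}(-1)$. Its Koszul resolution has terms $L^{-j}\boxtimes\Omega^j_{\P^n}(j)$ for $0\leqslant j\leqslant n$. By Kodaira vanishing, $L^{-j}$ has cohomology only in degree $\dim X\geqslant n+1$ when $j\geqslant1$. It follows that $\pi'_\ast\OO_{X'}=\OO_{\P^n}$, so $\pi'$ is a fibration, and that there is an exact sequence
\[
0\to H^1(X,\OO_X)\otimes\OO_{\P^n}\to R^1\pi'_\ast\OO_{X'}\to H^{n+1}(X,L^{-n})\otimes\OO_{\P^n}(-1).
\]
By hypothesis (c), condition (b) of Proposition~\ref{prop:criterion} holds for $\pi'$. Condition (a) holds by Proposition~\ref{prop:codim1}. We obtain a deformation $\Pi':\X'\to\Y$ of $\pi'$ under which the induced family is the pullback of a deformation $\dG$ of $\G$. Since $\P^n$ is rigid, $\Y\simeq\P^n\times S$ near $0$. The map $\Pi=\Pi'\circ\beta^{-1}$ has the required properties.\qed

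\end{document}
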